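\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bla}{\boldsymbol{\lambda}}

\title{A short proof of Kawashima's linear independence criterion for Lauricella series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~Kawashima's criterion for the linear independence of values of Lauricella series $F_D$ over a number field, at complex and $p$-adic places. To a linear form in these values we attach one auxiliary power series. A comparison of degrees shows that $m$ consecutive coefficients of this series cannot all vanish, Cauchy's inequality bounds them, and the product formula concludes. No determinant is needed. The proof works under a slightly weaker hypothesis than the original one and yields an effective measure.
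\end{abstract}

\section{Introduction}
The purpose of this note is to give a short, self-contained proof of a theorem of M.~Kawashima \cite[Theorem~1.1]{Kaw25} on the linear independence of values of Lauricella hypergeometric series.

The subject goes back to C.~Hermite \cite{He}, who wrote down simultaneous rational approximations to logarithms and to certain Abelian integrals. Approximations of this kind were put to arithmetic use by G.~Rhin and P.~Toffin \cite{RT} for logarithms, and by M.~Huttner \cite{Hu} for Abelian integrals. Kawashima developed a formal version of the construction in \cite{Kaw23} and treated general rational exponents in \cite{Kaw25}. The proof in \cite{Kaw25} follows Siegel's method. It builds $m$ Pad\'e-type approximants with a Rodrigues operator, and shows that their determinant is non-zero by studying the kernels of formal integration maps. It then bounds the approximants using explicit expansions and Perron's theorem on recurrences, and applies a general linear independence criterion. The later paper \cite{Kaw26} extends the determinant argument to operators of higher order.

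\smallskip

We start from the linear form instead. Write it as $\lambda+f(\beta)$, where $f$ is a series in $1/z$ that solves a first-order equation $-af'+bf=q$ with polynomial coefficients over the number field $K$. Let $R_n$ be what remains of $a^nf$ when its polynomial part is removed. If $f(\beta)=-\lambda$, the equation forces all Taylor coefficients of $R_n$ at $\beta$ to lie in $K$. Those of order close to $n$ are so small that they must vanish, by the product formula. But $R_n$ also satisfies a first-order equation, and this prevents $m=\deg a$ consecutive coefficients from vanishing.

The only outside results we use are Cauchy's inequality, the product formula, and the prime number theorem in arithmetic progressions. The last one is responsible for a term in the statement itself.

\smallskip

Two ingredients are borrowed. First, the Taylor coefficient of order exactly $n$ is a linear form in the approximants of Hermite and Kawashima (see Remark~\ref{Hermite}), although the proof does not need this fact. Second, J.-P.~B\'ezivin and P.~Robba \cite{BR}, in their proof of the Lindemann--Weierstrass theorem, turn a supposed linear relation into a series solving a first-order equation, show that this series is rational, and then rule out its poles. Our argument follows the same pattern, with the coefficients of $R_n$ taking the place of their rationality criterion.

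\subsection{Main result}
We keep the notation of \cite{Kaw25} as far as possible. With $(x)_k=x(x+1)\cdots(x+k-1)$, the Lauricella series is
\[
F_D^{(m)}(x;y_1,\ldots,y_m;w;z_1,\ldots,z_m)=\sum_{k_1,\ldots,k_m\ge0}\frac{(x)_{k_1+\cdots+k_m}}{(w)_{k_1+\cdots+k_m}}\prod_{i=1}^m\frac{(y_i)_{k_i}}{k_i!}z_i^{k_i}.
\]

Let $K$ be a number field. For a place $v$ of $K$, let $\|\cdot\|_v$ extend the usual real or $p$-adic absolute value of $\Q$. Put $\kappa_v=[K_v:\Q_v]/[K:\Q]$ and $|x|_v=\|x\|_v^{\kappa_v}$, so that $\prod_v|x|_v=1$ for $x\in K^\times$. For a vector $\boldsymbol{x}=(x_i)$ over $K$, put
\[
\HH_v(\boldsymbol{x})=\max\{1,\max_i|x_i|_v\},\qquad \HH(\boldsymbol{x})=\prod_v\HH_v(\boldsymbol{x}),\qquad \h_v=\log\HH_v,\qquad \h=\log\HH .
\]
For a rational number $x$ with denominator $d=\den(x)$, put
\[
\mu(x)=d\prod_{p\mid d}p^{1/(p-1)},\qquad
\delta(x)=\frac{d}{\varphi(d)}\sum_{\substack{1\le j\le d\\ (j,d)=1}}\frac1j,
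\]
where $p$ runs over primes and $\varphi$ is Euler's function.

\medskip

Let $m\ge2$, $\bal=(\alpha_1,\ldots,\alpha_m)\in K^m$ and $a(z)=\prod_i(z-\alpha_i)$. Let $b(z)\in K[z]$ have degree at most $m-1$, and let $s$ be its coefficient of $z^{m-1}$ (written $b_{m-1}$ in \cite{Kaw25}). We assume that
\begin{align}
&\alpha_i\ne\alpha_j\quad\text{for } i\ne j,\label{first}\\
&s_i:=b(\alpha_i)/a'(\alpha_i)\in\Q\setminus\Z_{\le-1}\quad\text{for }1\le i\le m,\label{second}\\
&s\notin\Z_{\le-2}.\label{third}
\end{align}
Thus $b/a=\sum_i s_i/(z-\alpha_i)$ and $s=\sum_is_i$. For $0\le j\le m-2$, set
\[
f_j(z)=\frac1{z^{j+1}}\prod_{i=1}^m\Bigl(1-\frac{\alpha_i}{z}\Bigr)^{s_i}\cdot
F_D^{(m)}\Bigl(s+j+1;1+s_1,\ldots,1+s_m;s+j+2;\frac{\alpha_1}z,\ldots,\frac{\alpha_m}z\Bigr).
\]
Let $D$ be the least common denominator of $s_1,\ldots,s_m$. For $\beta\in K^\times$ define
\begin{align*}
V_v(\beta)={}&m\h_v(\beta)-(m-1)\bigl(\h(\beta)+\delta(s)\bigr)-m\h(\bal)\\
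&-m\sum_{i=1}^m\log\mu(s_i)-m\log4-\sum_{i=1}^m\h(\alpha_i),\\
W_v(\beta)={}&m\h_v(\beta)-(m-1)\bigl(\h(\beta)+\delta(s)\bigr)-m\h(\bal)\\
&-m\log\mu(1/D)-(2m-1)\log2 .
\end{align*}
The hypothesis in \cite{Kaw25} is $V_{v_0}(\beta)>0$. Since $\mu(1/D)\le\prod_i\mu(s_i)$, we have
\begin{equation}\label{WV}
W_v(\beta)\ge V_v(\beta)+\log2 .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{first}, \eqref{second} and \eqref{third}. Let $\beta\in K^\times$, and let $v_0$ be a place of $K$ with $W_{v_0}(\beta)>0$; this holds in particular if $V_{v_0}(\beta)>0$. Then the series $f_j$ converge at $\beta$ in $K_{v_0}$, and
\[
1,\ f_0(\beta),\ \ldots,\ f_{m-2}(\beta)
\]
are linearly independent over $K$.
\end{theorem}

The same proof gives an effective measure, stated in Theorem~\ref{measure}.

\medskip

\noindent\textbf{Outline of the article.} Section~\ref{aux} defines the auxiliary series. Section~\ref{nonvanishing} shows that one of $m$ consecutive coefficients is non-zero, and Section~\ref{estimates} bounds these coefficients. Section~\ref{conclusion} applies the product formula.

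\section{The auxiliary series}\label{aux}
From now on the hypotheses of Theorem~\ref{main} are in force, and $W=W_{v_0}(\beta)$. Since $0<W\le\h_{v_0}(\beta)-\h_{v_0}(\bal)$, we have $|\beta|_{v_0}>\HH_{v_0}(\bal)$, and so $a(\beta)\ne0$. Put
\[
L=-a(z)\frac{d}{dz}+b(z),\qquad u=z-\beta .
\]
We write $[u^k]F$ for the coefficient of $u^k$ in $F$.

Let $\Phi=\prod_i(1-\alpha_i/z)^{s_i}$, and write $\prod_i(1-\alpha_i/z)^{-1-s_i}=\sum_{k\ge0}\gamma_kz^{-k}$. As $(x)_k/(x+1)_k=x/(x+k)$ for $k\ge1$, the definition of $f_j$ reads
\begin{equation}\label{fj}
f_j=\frac{\Phi}{z^{j+1}}\Bigl(1+\sum_{k\ge1}\frac{s+j+1}{s+j+1+k}\,\frac{\gamma_k}{z^k}\Bigr).
\end{equation}
The denominators are non-zero by \eqref{third}.

\begin{lemma}[{cf.\ \cite[Lemma~4.1]{Kaw25}}]\label{ode}
We have $Lf_j=(s+j+1)z^{m-j-2}$.
\end{lemma}
\begin{proof}
Since $\Phi'/\Phi=b/a-s/z$, we have $L(\Phi y)=(a\Phi/z)(sy-zy')$. For $y=f_j/\Phi$, formula \eqref{fj} gives
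\[
sy-zy'=\frac{s+j+1}{z^{j+1}}\sum_{k\ge0}\frac{\gamma_k}{z^k}=\frac{s+j+1}{z^{j+1}}\cdot\frac{z^m}{a\Phi}.\qedhere
\]
\end{proof}

Take a non-zero vector $\bla=(\lambda,\lambda_0,\ldots,\lambda_{m-2})\in K^m$, and put
\[
f=\sum_{j=0}^{m-2}\lambda_jf_j,\qquad q=Lf=\sum_{j=0}^{m-2}\lambda_j(s+j+1)z^{m-j-2}.
\]
We solve the same equation formally at $\beta$. Define $\Psi,g\in K[[u]]$ by
\begin{equation}\label{g}
\begin{aligned}
\Psi&=\prod_{i=1}^m\Bigl(1+\frac{u}{\beta-\alpha_i}\Bigr)^{s_i},\\
g&=-\Psi\cdot\Bigl(\lambda+\int_0^u\frac{q(\beta+t)}{a(\beta)}\prod_{i=1}^m\Bigl(1+\frac{t}{\beta-\alpha_i}\Bigr)^{-1-s_i}dt\Bigr).
\end{aligned}
\end{equation}
The integrand is $q/(a\Psi)$, and $L(\Psi y)=-a\Psi y'$. Hence
\[
L\Psi=0,\qquad \Psi(\beta)=1,\qquad Lg=q,\qquad g(\beta)=-\lambda .
\]

For $n\ge1$, write
\[
a^nf=Q_n+R_n,\qquad Q_n\in K[z],\quad R_n\in z^{-1}K[[1/z]],
\]
so that $\deg Q_n<mn$. The auxiliary series is
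\[
Y_n=a^ng-Q_n=\sum_{k\ge0}y_{n,k}u^k\in K[[u]].
\]

\begin{remark}\label{Hermite}
In terms of the approximants $P_{n,\ell}$, $Q_{n,j,\ell}$ of \cite[Theorem~2.7]{Kaw25}, one has $y_{n,n}=-\lambda P_{n,0}(\beta)-\sum_j\lambda_jQ_{n,j,0}(\beta)$. We shall not use this identity.
\end{remark}

\section{Non-vanishing of the coefficients}\label{nonvanishing}

\begin{proposition}\label{nonzero}
For every $n\ge1$, at least one of $y_{n,n},\ldots,y_{n,n+m-1}$ is non-zero.
\end{proposition}
\begin{proof}
Put $L_n=L+na'$, so that $L_n(a^ny)=a^nLy$. Since $Lg=Lf=q$, we have
\[
L_nY_n=a^nq-L_nQ_n=L_nR_n,
\]
the first equality in $K[[u]]$ and the second in $K((1/z))$. The middle term is a polynomial, and the last is $O(z^{m-2})$ at infinity. So $L_nY_n$ is a polynomial of degree at most $m-2$.

Suppose that the $m$ coefficients vanish. Then $Y_n=T+Z$, where $T$ is a polynomial of degree less than $n$ and $Z\in u^{n+m}K[[u]]$. The series $L_nZ=L_nY_n-L_nT$ is a polynomial of degree at most $n+m-2$ and is divisible by $u^{n+m-1}$, so it is zero. As $a(\beta)\ne0$ and $Z(\beta)=0$, this forces $Z=0$.

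If $T\ne0$ had degree $\nu<n$, then $L_nY_n=L_nT$ would have degree $\nu+m-1>m-2$. Indeed, $L_n$ multiplies the leading coefficient by $s+mn-\nu$, which is non-zero by \eqref{third} because $mn-\nu\ge2$. Hence $T=0$.

Thus $g=Q_n/a^n$ is a rational function that vanishes at infinity and has no poles outside the $\alpha_i$. A pole of order $\nu\ge1$ at $\alpha_i$ would give $Lg=q$ a pole of the same order, because $\nu a'(\alpha_i)+b(\alpha_i)\ne0$ by \eqref{second}. So $g=0$, whence $\lambda=0$ and $Q_n=0$. Finally, if $j$ were the least index with $\lambda_j\ne0$, then $Q_n$ would have degree $mn-j-1\ge0$. Therefore $\bla=\boldsymbol{0}$, a contradiction.
\end{proof}

\section{Estimates}\label{estimates}
Let $S$ be a finite set of places, containing $v_0$ and the Archimedean places, outside which $\beta$, the $\alpha_i$ and the $s_i$ are integral and the $\beta-\alpha_i$ are units. Put
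\[
\tau_v=\begin{cases}2&\text{if }v\mid\infty,\\ 1&\text{otherwise,}\end{cases}
\qquad
\theta_v=\begin{cases}\|D\|_v^{-1}p^{1/(p-1)}&\text{if }v\mid p\text{ for a prime }p\mid D,\\ 1&\text{otherwise,}\end{cases}
\]
so that $\|x+y\|_v\le\tau_v\max\{\|x\|_v,\|y\|_v\}$. The numbers $c_v=\kappa_v\log(\tau_v^{2m-1}\theta_v^m)$ are non-negative, and
\begin{equation}\label{sumc}
\sum_vc_v=(2m-1)\log2+m\log\mu(1/D).
\end{equation}
Finally, put
\[
U_v=(m-1)\h_v(\bal,\beta)+c_v,\qquad A=\h_{v_0}(\beta)-m\h_{v_0}(\bal)-c_{v_0}.
\]
Below, $o(n)$ denotes a quantity that is at most $\eta n$, for any given $\eta>0$, once $n$ exceeds an effectively computable bound. This bound does not depend on $\bla$ or $k$.

\begin{proposition}\label{bounds}
Let $n\ge1$ and $n\le k<n+m$.

\smallskip

$(i)$ We have $\prod_{v\notin S}|y_{n,k}|_v\le e^{(m-1)\delta(s)n+o(n)}\prod_{v\notin S}\HH_v(\bla)$.

\smallskip

$(ii)$ For $v\in S$, we have $|y_{n,k}|_v\le e^{nU_v+o(n)}\HH_v(\bla)$.

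\smallskip

$(iii)$ The series $f_j$ converge at $\beta$ in $K_{v_0}$, and with $\Lambda=\lambda+f(\beta)$ we have
\[
|y_{n,k}|_{v_0}\le e^{o(n)}\max\bigl\{e^{-nA}\HH_{v_0}(\bla),\ e^{nU_{v_0}}|\Lambda|_{v_0}\bigr\}.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{bounds} $(i)$}
Let $d=\den(s)$, and let $d_N$ be the least common multiple of the non-zero integers $d(s+l)$, $2\le l\le N$. The next bound is due to Bateman, Kalb and Stenger \cite{BKS}. We recall the proof, which shows that it is effective.

\begin{lemma}\label{lcm}
We have $\log d_N\le\delta(s)N+o(N)$.
\end{lemma}
\begin{proof}
Put $X=d(N+|s|)$, with $N$ large. The primes $p\le\sqrt X$ contribute $O(\sqrt N\log N)$ to $\log d_N$. A larger prime $p$ divides $d_N$ at most once, and if it does, then $jp=d(s+l)\le X$ for some $j\ge1$. So $p\le X/j_0$, where $j_0\in[1,d]$ is determined by $j_0p\equiv ds\pmod d$ and is prime to $d$. For each $j_0$, these primes lie in one reduced class modulo $d$. By the prime number theorem in arithmetic progressions, which is effective for a fixed modulus, they contribute at most $X/(j_0\varphi(d))+o(N)$. Summing over $j_0$ gives the result.
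\end{proof}

Take $N=(m-1)n+m$, and let $v\notin S$ lie above $p$. All the binomial series in \eqref{fj} and \eqref{g} have $v$-integral coefficients.

The number $[u^k]Q_n$ involves only the coefficients of $z^{-l}$ in $f$ with $l\le mn-k\le N$. By \eqref{fj}, it is a $v$-integral combination of the $\lambda_j$ and the $\lambda_j/(s+l)$ with $2\le l\le N$. Each $d_N/(s+l)$ is an integer.

By \eqref{g}, the number $[u^k]a^ng$ is a $v$-integral combination of $\lambda$ and the $\lambda_j/l$ with $1\le l\le k\le N-1$. Since $p\nmid d$, every power of $p$ up to $N-1$ divides one of the $N-1$ integers defining $d_N$. So each of these $d_N/l$ is $v$-integral.

Hence $|y_{n,k}|_v\le\HH_v(\bla)|d_N|_v^{-1}$. As $\prod_{v\notin S}|d_N|_v^{-1}\le d_N$, Lemma~\ref{lcm} gives $(i)$. \qed

\subsection{Proof of Proposition~\ref{bounds} $(ii)$}
Fix $v\in S$ and drop it from the notation $\|\cdot\|_v,\tau_v,\theta_v$. We work in the completion $\C_v$ of an algebraic closure of $K_v$. Cauchy's inequality states that, if $F=\sum_{i\in\Z}F_ix^i$ converges on the circle $\|x\|=r$, then
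\[
\|F_i\|\,r^i\le\sup_{\|x\|=r}\|F(x)\|.
\]
It holds at every place, provided that $r$ lies in the dense subgroup $\|\C_v^\times\|$ of the positive reals. All radii below are chosen in this subgroup. Put
\[
M=\max\{1,\|\beta\|,\|\alpha_1\|,\ldots,\|\alpha_m\|\},\qquad \rho=\min_i\|\beta-\alpha_i\|,
\]
and note that $\|\beta-\alpha_i\|\le\tau M$ and $U_v=\kappa_v\log(\tau^{2m-1}\theta^mM^{m-1})$.

\begin{lemma}\label{radii}
The series $f_j$ converge for $\|z\|>\theta\max_i\|\alpha_i\|$. The series $\Psi$ and $g$ converge for $\|u\|<\rho/\theta$.
\end{lemma}
\begin{proof}
The exponents in \eqref{fj} and \eqref{g} lie in $D^{-1}\Z$. For $x\in D^{-1}\Z$, the series $(1+t)^x$ converges for $\|t\|<1/\theta$. This is clear if $v\mid\infty$. If $v\mid p$ and $p\nmid D$, then $\binom xl\in\Z_p$. If $v\mid p$ and $p\mid D$, then $\|x-i\|\le\|D\|^{-1}$ for $i\in\Z$ and $\|l!\|\ge p^{-l/(p-1)}$, so $\|\binom xl\|\le\theta^l$. Dividing the $l$-th coefficient of a series by $l$ or by $s+l$ does not reduce its radius of convergence, because $\|l\|^{-1}$ and $\|s+l\|^{-1}$ are $O(l)$.
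\end{proof}

Write $\|\bla\|$ for the maximum of $\|\lambda\|$ and the $\|\lambda_j\|$. Since $f$ and $g$ are linear in $\bla$, they are $\ll\|\bla\|$ on any circle inside these domains. Here and below, the constants implied by $\ll$ are effective and may depend on the radius, but not on $n$, $k$ or $\bla$. We bound the two terms of $y_{n,k}=[u^k]a^ng-[u^k]Q_n$ separately.

\smallskip

\emph{A small circle.} Let $r<\rho/\theta$. On $\|u\|=r$ we have $\|z-\alpha_i\|\le\tau\|\beta-\alpha_i\|$, so $\|a(z)\|\le\tau^m\rho\,(\tau M)^{m-1}$. Cauchy's inequality gives
\begin{equation}\label{small}
\|[u^k]a^ng\|\ll\|\bla\|\bigl(\tau^{2m-1}M^{m-1}\rho/r\bigr)^n .
\end{equation}

\emph{A large circle.} If $\|u\|>\tau\theta M$, then $\|z\|>\theta M$. So $f$ and $R_n$ are analytic in this region and vanish at infinity. The expansion of $R_n$ there contains only negative powers of $u$, and hence $[u^k]Q_n$ is the $k$-th Laurent coefficient of $a^nf$. On $\|u\|=r>\tau\theta M$ we have $\|a(z)\|\le(\tau r)^m$. Therefore
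\begin{equation}\label{large}
\|[u^k]Q_n\|\ll\|\bla\|\bigl(\tau^mr^{m-1}\bigr)^n .
\end{equation}

Let $r$ approach $\rho/\theta$ in \eqref{small} and $\tau\theta M$ in \eqref{large}. Both quantities in parentheses tend to limits that are at most $\tau^{2m-1}\theta^mM^{m-1}$. Raising to the power $\kappa_v$ gives $(ii)$. \qed

\medskip

The argument for \eqref{small} applies equally to $\Psi$, and gives
\begin{equation}\label{Psi}
|[u^k]a^n\Psi|_v\le e^{nU_v+o(n)}.
\end{equation}

\subsection{Proof of Proposition~\ref{bounds} $(iii)$}
Keep the same notation with $v=v_0$, and put $M_0=\max\{1,\|\alpha_1\|,\ldots,\|\alpha_m\|\}$. By \eqref{sumc} we have $A\ge W>0$, that is,
\[
e^{-A/\kappa_{v_0}}=\tau^{2m-1}\theta^mM_0^m/\|\beta\|<1 .
\]
In particular $\|\beta\|/\tau>\theta M_0$. By Lemma~\ref{radii}, the $f_j$ converge for $\|z\|\ge\|\beta\|/\tau$. This region contains the disc $\|u\|<\|\beta\|/\tau$, so $f$ and $R_n$ have Taylor expansions on that disc. The series $f-g-\Lambda\Psi\in\C_{v_0}[[u]]$ is killed by $L$ and vanishes at $u=0$. As $a(\beta)\ne0$, it is zero. Thus
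\begin{equation}\label{key}
Y_n=R_n-\Lambda\,a^n\Psi .
\end{equation}

Let $\theta M_0<r<\|\beta\|/\tau$. On $\|z\|=r$ we have $\|a(z)\|\le(\tau r)^m$, so the coefficient of $z^{-i}$ in $a^nf$ is $\ll\|\bla\|(\tau r)^{mn}r^i$. Summing a geometric series over $i\ge1$, we get $\|R_n(z)\|\ll\|\bla\|(\tau r)^{mn}$ for $\|z\|\ge\|\beta\|/\tau$. Cauchy's inequality in the disc $\|u\|<\|\beta\|/\tau$ now gives
\[
\|[u^k]R_n\|\ll\|\bla\|\bigl(\tau^{m+1}r^m/\|\beta\|\bigr)^n .
\]
Let $r$ approach $\theta M_0$. Since $m+1\le2m-1$, we obtain $|[u^k]R_n|_{v_0}\le e^{-nA+o(n)}\HH_{v_0}(\bla)$. Together with \eqref{Psi} and \eqref{key}, this proves $(iii)$. \qed

\section{Proof of Theorem~\ref{main}}\label{conclusion}
Put $B=m\bigl(\h_{v_0}(\beta)-\h_{v_0}(\bal)\bigr)$. We prove Theorem~\ref{main} together with its quantitative form.

\begin{theorem}\label{measure}
Keep the hypotheses of Theorem~\ref{main}, and let $0<\varepsilon<W$. There is an effectively computable $H_0$, depending only on $\varepsilon,K,v_0,a,b,\beta$, such that every non-zero $\bla=(\lambda,\lambda_0,\ldots,\lambda_{m-2})\in K^m$ with $\HH(\bla)\ge H_0$ satisfies
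\[
\Bigl|\lambda+\sum_{j=0}^{m-2}\lambda_jf_j(\beta)\Bigr|_{v_0}>\HH_{v_0}(\bla)\,\HH(\bla)^{-B/(W-\varepsilon)} .
\]
\end{theorem}

\begin{proof}[\textbf{Proof of Theorems~\ref{main} and \ref{measure}}]
Convergence was shown in Proposition~\ref{bounds}~$(iii)$. Since $|\beta|_{v_0}>\HH_{v_0}(\bal)$, we have $A+U_{v_0}=B$. Since $\h_v(\bal,\beta)\le\h_v(\bal)+\h_v(\beta)$, formula \eqref{sumc} gives
\[
A-\sum_{v\in S\setminus\{v_0\}}U_v-(m-1)\delta(s)\ge W .
\]
For each $n\ge1$, Proposition~\ref{nonzero} provides $k$ with $n\le k<n+m$ and $y_{n,k}\in K^\times$. The product formula and Proposition~\ref{bounds} yield
\begin{equation}\label{final}
1\le\HH(\bla)\,e^{-nW+o(n)}\max\Bigl\{1,\ \frac{e^{nB}|\Lambda|_{v_0}}{\HH_{v_0}(\bla)}\Bigr\}.
\end{equation}
If $\Lambda=0$, this fails for large $n$. Theorem~\ref{main} follows.

For Theorem~\ref{measure}, take $n=\lfloor\h(\bla)/(W-\varepsilon)\rfloor$. Then $\HH(\bla)e^{-nW+o(n)}\le e^{W-\varepsilon n+o(n)}$, which is less than $1$ once $\HH(\bla)$ exceeds an effectively computable bound. The maximum in \eqref{final} must then exceed $1$, and so
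\[
|\Lambda|_{v_0}>\HH_{v_0}(\bla)\,e^{-nB}\ge\HH_{v_0}(\bla)\,\HH(\bla)^{-B/(W-\varepsilon)}.\qedhere
\]
\end{proof}

\begin{remark}
Let $0<\varepsilon<V_{v_0}(\beta)$. The measure in \cite[Theorem~5.1]{Kaw25} has the same shape, with an extra constant factor smaller than $1$ and with exponent $E/(V_{v_0}(\beta)-\varepsilon)$, where
\[
E=m\h_{v_0}(\beta)-\h_{v_0}(\bal)-\begin{cases}m\log|2|_{v_0}&\text{if }v_0\mid\infty,\\0&\text{otherwise.}\end{cases}
\]
Here we correct one sign. The term $m\sum_i\log\mu_{v_0}(s_i)$ is printed there with a plus sign in the definition of $U_{v_0}(\beta)$, whereas the identity $U_{v_0}(\beta)=\limsup F_{v_0}(n)/n$ in that proof requires a minus sign. This term is zero unless $v_0$ divides $D$.

We have $E\ge B-m\log2$ and $B\ge mA\ge mW$. With \eqref{WV}, this gives
\[
\frac{E}{V_{v_0}(\beta)-\varepsilon}\ge\frac{B-m\log2}{W-\varepsilon-\log2}\ge\frac{B}{W-\varepsilon}.
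\]
So Theorem~\ref{measure} implies that measure as well.
\end{remark}

\end{document}
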